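# Stable reduction of Fermat curves: arbitrary exponent and Galois action

Claude

*Autonomous unpublished manuscript*

**0. Abstract.** We determine the stable reduction of the Fermat curve of exponent $N\ge 4$ at every prime $p$ dividing $N$, including $2$ and $3$. We give the components, the dual graph and the thickness of each double point. We also find the smallest extension of $\mathbb Q_p^{\rm nr}$ over which the stable model exists.

**0. Introduction.** Let $F_N$ be the Fermat curve $x_0^N+x_1^N=1$, with $N\ge4$. Fix a prime $p$ dividing $N$ and write $N=p^nm$ with $p\nmid m$. Our aim is to describe the stable reduction of $F_N$ at $p$.

For $N=p$, McCallum [Mc] constructed the minimal regular model over the cyclotomic integers, and Maeda [Ma] computed the stable reduction. Curilla and Müller [Cu-Mü] extended McCallum's construction to odd squarefree $N$. For higher powers of $p$, the known results concern the cyclic quotients of $F_N$. Coleman and McCallum [Co-Mc] treat these for odd $p$, with restrictions at $p=3$. Obus [Ob-1], [Ob-2] treats the quotients of $p$-power degree for all $p$.

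To our knowledge, the stable reduction of $F_N$ itself has not been determined when $p^2\mid N$. The cyclic quotients show which curves of positive genus to expect. To assemble them, one must know how each quotient behaves on the discs singled out by all the others.

In the first part we do this for all abelian covers of the line branched at $0,1,\infty$. To each non-trivial character $a$ of $p$-power order we attach an explicit logarithmic differential form $\omega_a$.

**Theorem (1.8).** *The cyclic cover attached to $a$ splits completely above a point $\xi$ of type 2 of the Berkovich line if and only if $v_\xi(\omega_a)>1/(p-1)$.*

In the second part we deduce our main result.

**Theorem (2.3).** *The stable reduction of $F_N$ at $p$ is a tree of smooth curves. Its components are:*

- *one Fermat curve of exponent $m$;*
- *if $m>1$, exactly $3m(p^n-1)/(p-1)$ copies of $Z^p-Z=X^m$;*
- *if $p$ is odd, $m^2(p^n-1)(p^n-2)/(p-1)$ copies of $Z^p-Z=X^2$;*
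- *if $p=2$, $m^2(2^n-1)(2^n-2)/2$ copies of $Z^2+Z=X^3$;*
- *projective lines.*

*The dual graph is an explicit branched cover of a finite piece of the Bruhat–Tits tree of $\mathrm{PGL}_2(\mathbb Q_p)$, to which short segments are added when $p\le3$. The thicknesses are given by a closed formula.*

The third part concerns the Galois action.

**Theorem (3.2).** *For $p$ odd, put $m'=(p-1)\,\mathrm{lcm}(2,m)$. The smallest extension of $\mathbb Q_p^{\rm nr}$ over which $F_N$ has stable reduction is*
$$\mathbb Q_p^{\rm nr}\big(\mu_{p^n},\ (1+p)^{1/p^n},\ p^{1/(m'p^{n-1})}\big).$$
*For $p=2$ the smallest such extension is generated by an explicit finite list of radicals.*

The discs in 1.4 are those found for cyclic covers in [Co-Mc] and, at the primes $2$ and $3$, in [Ob-1, Lemma 7.8]. For odd $p$, the characters in 3.1 are essentially those computed in [Co-Mc]. We derive both again, since we need them in a uniform form. Describing a reduction by a tree carrying torsors in characteristic $p$, and reading the Galois action on these torsors, is the technique of Saïdi [Sa] for covers of degree $p$. For the relation between splitting and radii of convergence, see [Ke].

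## I. Abelian covers branched at three points: components and decomposition groups

**1.0.** Let $v$ be the valuation of $\mathbb C_p$ with $v(p)=1$, let $\mathcal O$ be its valuation ring, and let $\mathbb F$ be its residue field. A bar denotes reduction. Put $\varepsilon=1/(p-1)$ and fix $\pi$ with $\pi^{p-1}=-p$. We write $H^1$ for étale cohomology with coefficients in $\overline{\mathbb Q}_q$, for a prime $q\neq p$.

Let $\mathbb P$ be the Berkovich projective line over $\mathbb C_p$, with coordinate $t$. We identify a point $\xi$ of type 2 with the disc $v(t-t_0)\ge R$ that it bounds. We write $v_\xi$, $\mathcal H(\xi)$ and $C_\xi$ for its valuation, completed residue field and residue curve. We put $v_\xi(\psi\,dt)=v_\xi(\psi)+R$, which is independent of the coordinate. Distances are measured with $v$.

Let $\xi_0$ be the Gauss point. We say that $\xi'$ lies **beyond** $\xi$ if $\xi\in[\xi_0,\xi']$. Let $\Sigma$ be the union of the three **branches** $[\xi_0,i]$, for $i\in\{0,1,\infty\}$. Let $r(\xi)$ be the distance from $\xi$ to $\Sigma$, and let $j(\xi)$ be the distance from $\xi_0$ to the point of $\Sigma$ nearest to $\xi$.

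The group $S_3$ acts on $\mathbb P$, permuting $0,1,\infty$. Up to this action, every component of $\mathbb P\setminus\Sigma$ is an open disc
$$\Delta_z=\{t=z(1+w):\ v(w)>0\},\qquad v(z)=j\ge0,\quad v(1-z)=0.$$

**1.1.** We use the following standard facts on a smooth projective curve $Y$ over $\mathbb C_p$ (see [BPR], [ABBR]).

(a) We have $g(Y)=b_1(Y^{\rm an})+\sum_y g(C_y)$, the sum being over the points of type 2.

(b) Suppose $g(Y)\ge2$ and $b_1(Y^{\rm an})=0$. Then the dual graph of the stable reduction is the convex hull of the points of positive genus. Its vertices are these points and the points of valence at least $3$. The components are their residue curves, and the lengths of the edges are the thicknesses of the double points.

(c) If $Y\to\mathbb P^1$ is Galois with group $G$, then $Y^{\rm an}/G=\mathbb P$. The stabiliser of a point $y$ above $\xi$ is $\mathrm{Gal}(\mathcal H(y)/\mathcal H(\xi))$. If a segment maps injectively with constant local degree $d$, its length is multiplied by $d$.

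**1.2.** Let $A$ be the group of triples $a=(a_0,a_1,a_\infty)\in(\mathbb Q/\mathbb Z)^3$ with sum zero. Write $a=a'+a''$, where $a'$ is $p$-primary and $a''$ has order prime to $p$. Choose representatives $\alpha_i\in\mathbb Q$ and put $f_a=t^{\alpha_0}(1-t)^{\alpha_1}$.

For a finite subgroup $B\subset A$, let $Y_B\to\mathbb P^1$ be the cover obtained by adjoining the $f_a$, $a\in B$. Its Galois group has character group $B$. Put $Y_a=Y_{\langle a\rangle}$. With $t=x_0^N$ we have $F_N=Y_{A[N]}$.

Let $B^*$ be the set of elements of $B$ with three non-zero coordinates. It is classical that $H^1(Y_B)$ is the sum of the characters in $B^*$, each occurring once.

Let $S_\xi=\{a\in A: f_a\in\mathcal H(\xi)\}$. The decomposition group of $Y_B$ above $\xi$ is the annihilator of $S_\xi\cap B$, and $\xi$ has $|S_\xi\cap B|$ preimages. Reducing $f_a$ gives the following.

- We have $S_{\xi_0}=0$.
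- If $\xi\ne\xi_0$ lies on the branch $i$, then $a''\in S_\xi$ if and only if $a''_i=0$.
- If $\xi\notin\Sigma$, then $a''\in S_\xi$ for all $a''$.

**1.3. Lemma.** *Let $x$ be a coordinate, let $\xi$ be the disc $v(x)\ge r$, and put $x=\gamma X$ with $v(\gamma)=r$.*

*(i) Let $h\in\mathcal O\langle X\rangle$ with $h(0)=0$. The series $\exp(\pi h)$ converges for $v(x)>r$, and its $p$-th power converges on $\xi$. It generates the unramified extension of $\mathcal H(\xi)$ with residue equation $Z^p-Z=-\bar h$.*

*(ii) Let $H\in x\,\mathbb C_p[[x]]$ satisfy $dH/dx=\kappa U$, with $\kappa\in\mathbb C_p$ and $U\in\mathcal O[[x]]^\times$. Suppose $r>\varepsilon$. If $v(\kappa)+r>\varepsilon$, then $\exp H$ converges on $\xi$. If $v(\kappa)+r=\varepsilon$, then $H=\pi h$ with $\bar h$ of degree one, so $\exp H$ generates a non-trivial extension.*

**Proof.** The exponential converges on $v>\varepsilon$. Write a $p$-th root of $\exp(p\pi h)$ as $1+\pi Z$. Then (i) follows because $((1+\pi Z)^p-1)/(p\pi)$ reduces to $Z-Z^p$. In (ii) the linear term of $H$ dominates, since $(\nu-1)r>v(\nu)$ for $\nu\ge2$. ∎

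**1.4. Centres.** Let $a\ne0$ be $p$-primary, of order $p^k$. At least two of its coordinates have order $p^k$. Using $S_3$, we normalise so that $a_1$ and $a_\infty$ do. Objects defined in this normalisation are then transported back.

If $a_0=0$, we call $a$ **degenerate** and put $z_a=0$.

Otherwise let $p^\ell$ be the order of $a_0$, and put $j=k-\ell$. If $p=2$ then $j\geq 1$. The form $d\log f_a$ vanishes at $z=\alpha_0/(\alpha_0+\alpha_1)$, and $v(z)=j$, $v(1-z)=0$. Put
$$\rho=\rho_\ell=(\ell+\varepsilon)/2,\qquad\text{so that }\ \varepsilon\le\rho\le\ell.$$
Fix $\zeta_4$ with $\zeta_4^2=-1$, and choose $c$ as follows:

- if $p=2$, then $c^2=2^\ell\zeta_4$;
- if $p=3$, $\ell=1$ and $j\ge1$ (the **exceptional** case), then $c^3=-9$;
- in all other cases, $c=0$.

Put $z_a=z(1+c)$, and let $\xi_a$ be the disc $v(w-c)\ge\rho$ in $\Delta_z$. For degenerate and non-degenerate $a$ alike, put
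$$\omega_a=p^{-k}\,\frac{(t-z_a)\,dt}{t(1-t)}.$$
If $a_i\neq0$, the residue of $\omega_a$ at $i$ has valuation $v(\alpha_i)$. If $a_i=0$, there is no pole at $i$.

For non-degenerate $a$, put $b=\alpha_0/\alpha_1$ and $\lambda=-\alpha_0(1+b)$. Then $v(b)=j$, $v(1+b)=0$ and $v(\lambda)=-\ell$. On $\Delta_z$, the function $f_a$ is a constant times $(1+w)^{\alpha_0}(1-bw)^{\alpha_1}$. Hence $d\log f_a=\phi(w)\,dw$, where
$$\phi(w)=\frac{\lambda w}{(1+w)(1-bw)}=\lambda\big(w+(b-1)w^2+\cdots\big)\in\lambda\,\mathbb Z_p[[w]].\tag{1}$$

**1.5. Proposition.** *Let $a$ be $p$-primary and non-degenerate. Let $f$ be the expansion of $f_a/f_a(z_a)$ in $x=w-c$, and put $x=\gamma X$ with $v(\gamma)=\rho$.*

*Then $f$ converges for $v(x)>\rho$. It generates an unramified cyclic extension of $\mathcal H(\xi_a)$ whose residue curve $C$ is étale over $\operatorname{Spec}\mathbb F[X]$. For $p$ odd, the degree is $p$ and $C$ is $Z^p-Z=uX^2$ with $u\neq0$. For $p=2$, the degree is $4$ and $C$ is a supersingular elliptic curve. Every faithful character of the Galois group occurs in $H^1(C)$.*

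**Proof.** Write $\phi(c+x)=\sum\phi_\nu x^\nu$. Then $\phi_\nu\in\lambda\mathcal O$, $v(\phi_1)=-\ell$, and
$$\log f=\sum_{\nu\ge1}\phi_{\nu-1}x^\nu/\nu.$$
At $\xi_a$, the term of degree $\nu$ has valuation at least $\varepsilon+(\nu-2)\rho-v(\nu)$. For $\nu\ge3$ this exceeds $\varepsilon$, unless $(p,\nu,\ell)$ is $(3,3,1)$ or $(2,4,1)$. In the latter case it equals $\varepsilon$. For $p$ odd, the quadratic term has valuation exactly $\varepsilon$.

We use the Artin–Hasse series $E(s)=\exp(\sum_{\nu\geq 0} s^{p^\nu}/p^\nu)\in\mathbb Z_p[[s]]$.

*Case $c=0$.* Here $\phi_0=0$. If $p=3$ and $\ell=1$, then $j=0$, so $b\equiv1\pmod 3$. By (1), the cubic term is then also of valuation $>\varepsilon$. Thus $\log f=\pi h$, with $\bar h$ a non-zero multiple of $X^2$, and 1.3(i) applies.

*The exceptional case.* Here $\rho=3/4$, $v(c)=2/3$ and $v_{\xi_a}(\phi_0x)=5/12$. By (1), we have $\phi_0=\lambda c(1+O(c))$ and $\phi_2=-\lambda(1+O(c))$. Since $3\lambda\equiv\pm1\pmod3$, it follows that $\phi_0^3/\phi_2=1+O(c)$. Hence $(\phi_2-\phi_0^3)x^3/3$ has valuation at least $1/4+2/3>\varepsilon$.

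The terms of $\log E(\phi_0x)$ of degree at least $9$ also have valuation $>\varepsilon$. So $f=E(\phi_0x)\exp(\pi h)$, with $\bar h$ a non-zero multiple of $X^2$. The first factor converges on $\xi_a$, and 1.3(i) applies again.

In these two cases, the assertion on $H^1(C)$ is the usual one for an Artin–Schreier curve.

*Case $p=2$.* Since $v(c)\ge1/2$, we have $\phi_0^2=\lambda^2c^2(1+O(2))$ and $\phi_1=\lambda(1+O(2))$. Hence $\phi_1/\phi_0^2\equiv\zeta_4\pmod2$. Taking $\gamma=(\zeta_4-1)/\phi_0$, we get
$$\log f=(\zeta_4-1)X+X^2+2h,\qquad\bar h\in\mathbb FX^2+\mathbb FX^4.$$
By 1.3(i), $f^2$ generates the unramified extension with residue equation $Z^2+Z=X^2$. This extension is $\mathcal H(\xi_a)(U)$, where $U^2+U=X$. In terms of $U$,
$$\log f=(\zeta_4-1)U+\zeta_4U^2+2U^3+U^4+2h,$$
$$\log E((\zeta_4-1)U)=(\zeta_4-1)U-\zeta_4U^2-U^4+2U^8+O(16).$$
Thus $f=E((\zeta_4-1)U)\exp(2h_1)$, where $\bar h_1$ is $U^3$ plus an additive polynomial.

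Now apply 1.3(i) to the unit disc in $U$. It gives the convergence of $f$ for $v(X)>0$. It also shows that $C$ is $Z^2+Z=\bar h_1(U)$, a supersingular curve of genus one. The involution in the Galois group has rational quotient, so a generator has both primitive fourth roots of unity as eigenvalues on $H^1(C)$. ∎

We now define $\xi_a$ for every $a\in A^*$.

**Type 0.** If $a'=0$, put $\xi_a=\xi_0$.

**Type I.** If $a'$ is non-degenerate, put $\xi_a=\xi_{a'}$.

**Type II.** Suppose $a'$ is degenerate of order $p^k$, with $a'_i=0$, so that $a''_i\ne0$. Let $\xi_a$ be the point of the branch $i$ at distance $k+\varepsilon$ from $\xi_0$.

**1.6. Theorem.** *For every finite subgroup $B\subset A$, the space $Y_B^{\rm an}$ is a tree. For every point $\xi$ of type 2, the representation*
$$V_\xi=\bigoplus_{y\mapsto\xi}H^1(C_y)$$
*is the sum of the characters $a\in B^*$ with $\xi_a=\xi$, each occurring once.*

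In particular, $\xi_a$ does not depend on the choices made in 1.4.

**Proof.** Let $a\in B^*$. We claim that, for a point $y$ of $Y_a$ above $\xi_a$, every faithful character of the decomposition group occurs in $H^1(C_y)$.

In type 0, the cover has good reduction, and the claim is the classical statement recalled in 1.2. In type I it follows from 1.5, since $a''$ splits at $\xi_a$.

In type II, take $i=0$, put $t=p^k\pi X$, and let $d>1$ be the order of $a''_0$. The function $f_{a''}$ generates the same extension as $U=X^{1/d}$. By 1.3(ii), $f_{a'}$ generates an Artin–Schreier extension with linear right-hand side. So $C_y$ is $Z^p-Z=uU^d$. Its $H^1$ contains every character of $\mathbb Z/p\times\mu_d$ that is non-trivial on both factors. This proves the claim.

By Frobenius reciprocity and pull-back to $Y_B$, the character $a$ occurs in $V_{\xi_a}$. Therefore $\sum_\xi\dim V_\xi\ge|B^*|=2g(Y_B)$. By 1.1(a), equality holds and $b_1(Y_B^{\rm an})=0$. ∎

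**1.7. Corollary.** *If $\xi'$ lies beyond $\xi$, then the decomposition group of $Y_B$ above $\xi'$ is contained in the one above $\xi$. In particular $S_\xi\subset S_{\xi'}$.*

**Proof.** Let $y_0$ be the unique point above $\xi_0$, and let $y'$ lie above $\xi'$. Suppose an element $g$ of the Galois group maps $y_1\in[y_0,y']$ to $y_2\in[y_0,y']$. Then it maps $[y_0,y_1]$ onto $[y_0,y_2]$. One of these segments contains the other and $g$ has finite order, so $y_1=y_2$. Hence $[y_0,y']$ maps homeomorphically onto $[\xi_0,\xi']$, and the stabiliser of $y'$ fixes it pointwise. ∎

**1.8. Theorem.** *Let $a\neq0$ be $p$-primary and let $\xi$ be of type 2. Then $a\in S_\xi$ if and only if $v_\xi(\omega_a)>\varepsilon$.*

**Proof.** Let $\Sigma_a$ be the convex hull of the branch points of $Y_a$. On $\Sigma_a$ we have $v_\xi(\omega_a)=v_\xi(d\log f_a)\le-1$, where for degenerate $a$ we take $\alpha_0=0$. Also $a\notin S_\xi$ there, by 1.7, because a branch point lies beyond $\xi$.

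So let $\xi$ lie in a component $\Delta$ of $\mathbb P\setminus\Sigma_a$, with boundary $\eta$. Write $\Delta$ as $v(w)>0$, and $\xi$ as $v(w-w_1)\ge r$.

Suppose first that $d\log f_a$ has no zero in $\Delta$. Then $d\log f_a=\kappa U\,dw$, with $U\in\mathcal O[[w]]^\times$ and $v(\kappa)=v_\eta(\omega_a)\le-1$. Moreover $v_\xi(\omega_a)=v(\kappa)+r$. Put $r_0=\varepsilon-v(\kappa)>\varepsilon$. By 1.3(ii), $a$ splits for $r>r_0$ and does not split for $r=r_0$. By 1.7, it does not split for $r<r_0$.

In the remaining case, $a$ is non-degenerate and $\Delta=\Delta_z$. Put $\delta=v(w_1-c)$. Then $v_\xi(\omega_a)=-\ell+r+\min(r,\delta)$, so the condition in the theorem reads
$$r+\min(r,\delta)>2\rho.\tag{2}$$
Equivalently, $r>r_0$, where $r_0=2\rho-\min(\rho,\delta)\ge\rho$.

The normalised expansion of $f_a$ at $w_1$ is $f(x)\exp H(x)$, with $f$ as in 1.5 and
$$dH/dx=\phi(w_1+x)-\phi(c+x)=\lambda(w_1-c)\,U(x).$$
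Here $U\in\mathcal O[[x]]^\times$, by (1). For $r>r_0$, both factors converge on $v(x)\ge r$, by 1.5 and 1.3(ii). So $a$ splits.

Now let $r=r_0$. If $\delta\ge\rho$, then $\xi=\xi_a$, and $a$ does not split, by 1.5. If $\delta<\rho$, then $r_0>\rho$, so $f$ converges on $v(x)\ge r_0$, while $\exp H$ generates a non-trivial extension by 1.3(ii). Again $a$ does not split. The case $r<r_0$ follows from 1.7. ∎

## II. The stable reduction of the Fermat curve

**2.0.** Let $N=p^nm\ge4$, with $n\ge1$ and $p\nmid m$. Let $G=\mu_N^2$ be the Galois group of $F_N\to\mathbb P^1$. Let $T\subset\mathbb P$ be the convex hull of $\xi_0$ and the points $\xi_a$, for $a\in A[N]^*$.

Let $\mathcal B$ be the convex hull of $\mathbb P^1(\mathbb Q_p)$, that is, the Bruhat–Tits tree. On $\mathcal B\setminus\Sigma$ the function $j$ takes integer values, which are positive if $p=2$.

**2.1. The tree $T$.** Let $a$ be $p$-primary and non-degenerate, with invariants $(j,\ell)$. The **foot** of $\xi_a$ is the last point of $[\xi_0,\xi_a]$ that lies in $\mathcal B$. The value of $r$ at the foot is
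$$\beta_\ell=\min\big(\rho_\ell,\ \sup_{u\in\mathbb Q_p}v(c-u)\big).$$
Put $\tau_\ell=2\rho_\ell-\beta_\ell$. These numbers are as follows. They depend on $j$ only through the exceptional case.

| case | $\beta_\ell$ | $\tau_\ell$ |
|---|---|---|
| $c=0$ | $\rho_\ell$ | $\rho_\ell$ |
| exceptional | $2/3$ | $5/6$ |
| $p=2$, $\ell$ odd | $\ell/2$ | $\ell/2+1$ |
| $p=2$, $\ell$ even | $\ell/2+1/4$ | $\ell/2+3/4$ |

For fixed $j$, the number $\beta_\ell$ is strictly increasing in $\ell$, and $\lceil\beta_\ell\rceil=\lceil\rho_\ell\rceil$. For integers $\ell\le0$ we put $\tau_\ell=\ell+\varepsilon$.

In the normalisation of 1.4, the character $a$ is given by $a_\infty$, of order $p^k$ with $k=j+\ell$, and by the class of $z$ modulo $1+p^\ell\mathbb Z_p$. Indeed $a_0=-za_\infty$. The point $\xi_a$ determines, and is determined by, the class of $z$ modulo $1+p^{\lceil\rho_\ell\rceil}\mathbb Z_p$. The same holds for its foot.

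Hence every point of $\mathcal B\setminus\Sigma$ with coordinates $(j,\beta_\ell)$ is the foot of exactly one point $\xi_a$ with invariants $(j,\ell)$. The number of $p$-primary characters giving this point $\xi_a$ is
$$(p-1)\,p^{\,k-1+\ell-\lceil\rho_\ell\rceil}.\tag{3}$$
It follows that $T$ is the union of the following pieces.

**T.1.** The initial segments of the three branches of $\Sigma$. They have length $n+\varepsilon$ if $m>1$, and $n-1$ if $m=1$.

**T.2.** The points of $\mathcal B\setminus\Sigma$ with $j\le n-1$ and $r\le\beta_{n-j}$.

**T.3.** For $1\le\ell\le n-j$, one segment of length $\rho_\ell-\beta_\ell$ leaving $\mathcal B$ at each point of $\mathcal B\setminus\Sigma$ with coordinates $(j,\beta_\ell)$. These segments are trivial if $p\ge5$.

**2.2. Proposition.** *Let $\xi\in T$ be of type 2, with coordinates $(j,r)$, and let $Q(\xi)$ be its number of preimages in $F_N^{\rm an}$. Then $Q(\xi_0)=1$. On $\Sigma\setminus\{\xi_0\}$,*
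$$Q(\xi)=m\,p^{\#\{1\le k\le n\,:\ j>k+\varepsilon\}}.$$
*Outside $\Sigma$, we have $Q(\xi)=m^2p^{s_1+s_2}$, where*
$$s_1=\#\{1\le k\le n:\ r>k+\varepsilon\},\qquad s_2=\#\{1\le k\le n:\ r>\tau_{k-j}\}.$$

**Proof.** The powers of $m$ come from 1.2. On the branch $i$, only $p$-primary characters with $a_i=0$ can split. Such a character of order $p^k$ has $v_\xi(\omega_a)=j-k$. This gives the formula on $\Sigma$, by 1.8.

Outside $\Sigma$, we may assume that $\xi\in\Delta=\Delta_z$, with boundary $\eta$. Consider the map $a\mapsto a_1$ on $S_\xi\cap A[p^n]$. A character of order $p^k$ with $a_1=0$ has $v_\xi(\omega_a)=r-k$. So the kernel has order $p^{s_1}$.

Fix $1\le k\le n$ and put $\ell=k-j$. It remains to show that the image contains an element of order $p^k$ if and only if $r>\tau_\ell$. We use the following remark.

$(*)$ If $\ell\ge1$ and $r>\rho_\ell$, then $[\xi_0,\xi]$ stays in $\mathcal B$ strictly beyond the radius $\beta_\ell$.

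Indeed, either $\xi\in\mathcal B$, or $\xi$ lies on a segment T.3 of some level $\ell'>\ell$, and then $\beta_{\ell'}>\beta_\ell$. Note also that the quantity $\min(r,\delta)$ in (2) is the radius at which the paths from $\xi_0$ to $\xi$ and to $z_a$ separate.

Suppose that $r>\tau_\ell$. If $\ell\le0$, the character $(0,p^{-k},-p^{-k})$ has $v_\xi(\omega_a)=r-\ell>\varepsilon$, so it splits. If $\ell\ge1$, then by $(*)$ the segment $[\xi_0,\xi]$ passes through the foot of some $\xi_a$ with invariants $(j,\ell)$. Then $\min(r,\delta)\ge\beta_\ell$, and $a$ splits by (2). In both cases $a_1$ has order $p^k$.

Conversely, suppose that a $p$-primary $a$ splits at $\xi$ and that $a_1$ has order $p^k$. Write $\omega_a=\kappa_0\,dt/t+\kappa_1\,dt/(t-1)$, so that $v(\kappa_1)=-k$. Then
$$v_\eta(\omega_a)=\min\big(v(\kappa_0),\,v(\kappa_1)+j\big)\le-\ell.$$
If $z_a\notin\Delta$, then $\varepsilon<v_\xi(\omega_a)=v_\eta(\omega_a)+r$. Hence $r>\ell+\varepsilon\ge\tau_\ell$.

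If $z_a\in\Delta$, then $a$ is non-degenerate with invariants $(j,\ell)$, and (2) gives $r>\rho_\ell$. This suffices when $\beta_\ell=\rho_\ell$. Otherwise the path to $z_a$ leaves $\mathcal B$ at the radius $\beta_\ell$. By $(*)$ we then have $\min(r,\delta)\le\beta_\ell$, and (2) gives $r>\tau_\ell$. ∎

**2.3. Theorem.** *The stable reduction of $F_N$ at $p$ is a tree of smooth curves, described as follows.*

**Red.1.** *The dual graph is the preimage of $T$. It is the quotient of $G\times T$ obtained by identifying $(g,\xi)$ with $(gd,\xi)$ for $d$ in the annihilator of $S_\xi\cap A[N]$. This group is given by 1.2 and 1.8.*

**Red.2.** *The vertices are the points above $\xi_0$, above the $\xi_a$, above the points of valence at least $3$ of $T$, and above the points where $Q$ jumps. An edge above a segment of length $\Lambda$ has thickness $\Lambda Q/N^2$, where $Q$ is the value given by 2.2 on the interior of the segment.*

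**Red.3.** *Above $\xi_0$ lies one Fermat curve of exponent $m$.*

**Red.4.** *If $m>1$, then above each of the three points of $\Sigma$ with $j=k+\varepsilon$, for $1\le k\le n$, lie $mp^{k-1}$ copies of $Z^p-Z=X^m$.*

**Red.5.** *Above each point $\xi_a$ of type I lie $Q(\xi_a)$ copies of $Z^p-Z=X^2$ if $p$ is odd, and of $Z^2+Z=X^3$ if $p=2$. Their total number is $m^2(p^n-1)(p^n-2)$ divided by $p-1$ if $p$ is odd, and by $2$ if $p=2$.*

**Red.6.** *All other components are projective lines.*

**Proof.** By 1.6 and the proof of 1.7, the preimage of $T$ is a tree of the form stated in Red.1. It contains all points of positive genus, and its ends have positive genus.

The point $\xi_0$ has valence at least $3$ in $T$. Indeed, either the segments T.1 are non-trivial, or $N=p\ge5$ and T.2 has $p-2$ directions at $\xi_0$. So the preimage of $T$ is the convex hull of the points of positive genus. Now Red.1, Red.2 and Red.6 follow from 1.1(b) and (c), since the local degree above $\xi$ is $N^2/Q(\xi)$.

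Every character of order $p$ gives an inseparable residue extension at $\xi_0$. Hence the component above $\xi_0$ is a purely inseparable cover of the Fermat curve of exponent $m$. That curve is defined over $\mathbb F_p$, so the two are isomorphic. This proves Red.3.

By 1.6, for $y$ above $\xi$ we have
$$2g(C_y)\,Q(\xi)=\#\{a\in A[N]^*:\ \xi_a=\xi\}.$$
At a point of type II, the right-hand side is $(p-1)p^{k-1}m(m-1)$, and $Q=mp^{k-1}$. Thus $2g(C_y)=(p-1)(m-1)$.

At a point of type I with invariants $(j,\ell)$, put $k=j+\ell$. The right-hand side is $m^2$ times the number (3). We evaluate 2.2 at $r=\rho=\rho_\ell$, using $\rho-\varepsilon=\ell-\rho$ and the table in 2.1.

| case | $s_1$ | $s_2$ |
|---|---|---|
| $p$ odd | $\ell-\lceil\rho\rceil$ | $k-1$ |
| $p=2$, with $\ell$ even or $\ell=1$ | $\ell-\lceil\rho\rceil$ | $k-2$ |
| $p=2$, with $\ell\ge3$ odd | $\ell-\lceil\rho\rceil-1$ | $k-1$ |

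Hence $2g(C_y)=p-1$ for $p$ odd, and $2g(C_y)=2$ for $p=2$. There are $m^2(p^n-1)(p^n-2)$ characters of type I, which gives the total number in Red.5.

In both types, $C_y$ dominates the curve named in the statement, by 1.5 and the proof of 1.6. The two curves have the same genus. If this genus is at least $2$, the map is purely inseparable, and the curves are isomorphic as above. If it is $1$, then $p\le3$ and both curves are supersingular. They are again isomorphic, because there is only one supersingular elliptic curve in each of the characteristics $2$ and $3$. ∎

**2.4. Example.** Let $N=p^2$ with $p\ge5$. Let $C$ be the curve $Z^p-Z=X^2$, and put $\rho=p/(2(p-1))$. Thicknesses are given in brackets.

The component above $\xi_0$ is a line. It meets $p-2$ copies of $C$ $[\rho/p^4]$ and three lines $[1/p^4]$.

- Each of these copies of $C$ meets $p$ further lines $[(1-\rho)/p^3]$. Each such line carries $p$ tails isomorphic to $C$ $[\varepsilon/(2p^3)]$.
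- Each of the three lines meets $p-1$ further lines $[\varepsilon/p^4]$. Each such line carries $p$ tails isomorphic to $C$ $[(\rho-\varepsilon)/p^3]$.

In total there are $(p+1)(p^2-2)$ copies of $C$. In contrast with the case $N=p$, not all of them are tails.

**2.5. Example.** Let $N=8$ and $p=2$. The component above $\xi_0$ is a line meeting three lines $[1/64]$. Each of these meets two further lines.

- The first $[1/64]$ carries two elliptic tails $[1/32]$.
- The second $[1/128]$ carries one elliptic tail $[1/128]$. It also meets one more line $[1/128]$, which carries four elliptic tails $[1/64]$.

The $21$ tails account for the genus of $F_8$.

## III. Galois action and the field of stable reduction

**3.0.** We keep the notation of 2.0 and put $K=\mathbb Q_p^{\rm nr}$. Since the stable reduction is a tree of smooth curves, we have $H^1(F_N)=\bigoplus_yH^1(C_y)$. This is compatible with the action of $\mathrm{Gal}(\overline K/K)$, which factors through a finite quotient.

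A curve of genus at least two has stable reduction if and only if inertia acts unipotently on its $H^1$ ([De-Mu, Theorem 2.4], [Gr]). So the smallest extension $L/K$ over which $F_N$ has stable reduction is the fixed field of the kernel of this action.

The Galois group permutes the eigenlines of $G$ through the cyclotomic character. As $(1,1,-2)/N$ lies in $A[N]^*$, the field $L$ contains $K_1=K(\mu_N)$. Note that $\pi\in K_1$.

An element $\sigma\in\mathrm{Gal}(\overline K/K_1)$ acts on the $a$-eigenline by a scalar $J_a(\sigma)$, which can be computed on $Y_a$. Let $M$ be the order of $a$. If $\sigma$ fixes $\theta^M\neq0$, let $[\theta]$ be the scalar by which the deck transformation $f_a\mapsto(\sigma\theta/\theta)f_a$ acts on this line. It has the same order as $\sigma\theta/\theta$. Put $\chi(\sigma)=\sigma\sqrt\pi/\sqrt\pi$ for $p$ odd, and $\chi=1$ for $p=2$.

**3.1. Lemma.** *Let $a\in A[N]^*$ and $\sigma\in\mathrm{Gal}(\overline K/K_1)$.*

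*(0) In type 0, $J_a(\sigma)=1$.*

*(I) In type I, if $\sigma$ fixes $z_{a'}$, then $J_a(\sigma)=\chi(\sigma)\,[f_a(z_{a'})]$.*

*(II) In type II, $J_a(\sigma)=[f_{a'}(i)\,(p^k\pi)^{\alpha''_i}]$. Here $f_{a'}$ is chosen to be a unit at the branch point $i$, so that $f_{a'}(i)=1$ for $i=0,1$, and $f_{a'}(\infty)=(-1)^{\alpha'_1}$.*

**Proof.** In type 0, the cover $Y_a$ has good reduction over $K$.

In type I, take $\gamma=(\sqrt\pi)^{\ell(p-1)+1}$ for $p$ odd. For $p=2$ we have $n\ge2$, and we take $\gamma=(1+\zeta_4)^{\ell+1}$. Then $\sigma$ fixes $\xi_a$ and acts on its residue curve by $X\mapsto\chi(\sigma)X$.

Let $P$ be a point of $Y_a$ above $z_{a'}$, and let $g$ be the deck transformation with $\sigma P=gP$. It is the one attached to $\theta=f_a(z_{a'})$. The element $g^{-1}\sigma$ fixes $P$. It therefore preserves the residue curve $C$ above $\xi_a$ to which $P$ specialises, and it fixes a point of $C$ above $X=0$.

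By 1.5, the cover $C$ is Galois and étale above $X=0$. So $g^{-1}\sigma$ is the identity on $C$ if $\chi(\sigma)=1$. If $\chi(\sigma)=-1$, it is the involution $(X,Z)\mapsto(-X,Z)$, which acts by $-1$ on $H^1(C)$. Since $g^{-1}\sigma$ commutes with the deck transformations, (I) follows.

In type II, let $X$ be the local parameter $t$, $1-t$ or $1/t$ at $i$, divided by $p^k\pi$. It is fixed by $\sigma$. On $Y_{a'}$, we argue as above with a point lying over $i$, which gives the first factor. On $Y_{a''}$, the function $f_{a''}$ is $(p^k\pi)^{\alpha''_i}X^{\alpha''_i}$ times a convergent unit series with coefficients in $K_1$. This gives the second factor. Finally, $Y_a$ is the normalised fibre product of these two covers. ∎

**3.2. Theorem.** *(i) If $p$ is odd and $m'=(p-1)\,\mathrm{lcm}(2,m)$, then*
$$L=K\big(\mu_{p^n},\ (1+p)^{1/p^n},\ p^{1/(m'p^{n-1})}\big).$$

*(ii) If $p=2$, then $L$ is generated over $K(\mu_{2^n},2^{1/m})$ by the radicals $f_a(z_a)$, for $a\in A[2^n]^*$, together with $\mu_{2^{n+1}}$ when $m>1$.*

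**Proof.** Recall that $K$ has exactly one extension of each degree prime to $p$. Let $\sigma$ fix $K_1$.

Suppose $m>1$. By 3.1(II), $\sigma$ acts trivially on all lines of type II if and only if it fixes $(-1)^{1/p^n}$ and all the $(p^k\pi)^{1/m}$. Since $v((p\pi)^{1/m})=p/((p-1)m)$, the latter radicals generate the extension of $K$ of degree $(p-1)m$.

This extension contains $p^{1/m}$, and in type I we have $f_{a''}(z_{a'})\in K(p^{1/m},z_{a'})$. So among the characters of type I we need only consider the $p$-primary ones.

Let $p=2$. Then $c\in K_1$: for odd $\ell$ it lies in $\mathbb Q(\zeta_4)$, and for even $\ell$ it lies in $\mathbb Q(\mu_8)$ and $n\ge3$. Now (ii) follows from 3.1(I).

Let $p$ be odd, and let $L_0$ be the field in (i). The normalisation in 1.4 changes $f_a$ only by roots of unity in $K_1$. For $p$-primary $a$, the scalar $[f_a(z_a)]$ has odd order. So for non-exceptional $a$, we have $J_a(\sigma)=1$ if and only if $\sigma$ fixes both $\sqrt\pi$ and $f_a(z)$. Together with type II, this shows that $p^{1/m'}\in L$.

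For any non-degenerate $a$ of order $p^k$, the number
$$f_a(z)^{p^k}=z^{p^k\alpha_0}(1-z)^{p^k\alpha_1}\in\mathbb Q_p^\times$$
has valuation $jp^k\alpha_0$, which is divisible by $p$. Since $\mathbb Q_p^\times=p^{\mathbb Z}\,\mu_{p-1}\,(1+p)^{\mathbb Z_p}$, we get $f_a(z)\in L_0$.

Conversely, let $z\not\equiv0,1\pmod p$ be an integer and take $a=(z,1-z,-1)/p^n$. Then $f_a(z)^{p^n}=z^z(1-z)^{1-z}$. The Fermat quotient of this number is congruent modulo $p$ to
$$\big(z^p+(1-z)^p-1\big)/p.$$
This is a monic polynomial of degree $p-1$ vanishing at $0$ and $1$. So it is non-zero modulo $p$ for some admissible $z$, and therefore $(1+p)^{1/p^n}\in L$.

For $n\ge2$, take $a=(p,1-p,-1)/p^n$. It is non-exceptional unless $p^n=9$, and $f_a(z)^{p^n}=p^p(1-p)^{1-p}$. Hence $p^{1/p^{n-1}}\in L$ when $p^n\ne9$. This proves (i) unless $p=3$ and $n\ge2$, where exceptional characters occur.

Let then $p=3$ and $n\geq 2$. Choose $\varpi\in L_0$ with $\varpi^3=3$, and take $c=-\varpi^2$. For exceptional $a$, the radical $f_a(z_a)$ is $f_a(z)$ times a cube root of $\Phi(c)$, where
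$$\Phi(w)=(1+w)^{3\alpha_0}(1-bw)^{3\alpha_1}.$$
By (1), the series $\log\Phi$ converges at $c$, and $\log\Phi(c)\equiv\pm(3-3\varpi)\pmod 9$. So $\Phi(c)^{\pm1}\equiv4-3\varpi\pmod9$.

On the other hand, $16(1-\varpi)^3\equiv4-3\varpi$ modulo elements of valuation at least $5/3$. A unit $u$ with $v(u-1)>3/2$ is a cube, and $16$ is a cube in $L_0$. Hence $\Phi(c)$ is a cube in $L_0$. By 3.1(I) we obtain $L\subset L_0$, with equality if $n\ge3$.

Finally let $p^n=9$. We know that $L_1\subset L\subset L_0=L_1(\varpi)$, where $L_1=K(\mu_9,4^{1/9},3^{1/m'})$. The degree of $L_1/K$ is not divisible by $81$. By 2.3, however, the edges above the initial segments of length $1$ of $\Sigma$ have thickness $1/(81m)$, and this number must lie in $v(L^\times)$. Hence $L\ne L_1$, and so $L=L_0$. ∎

**3.3. Remark.** The minimal regular model of $F_N$ over $L$ follows at once: replace each double point of thickness $\vartheta$ by a chain of $[L:K]\,\vartheta-1$ projective lines. Also, 1.6 and 1.8 hold for every finite subgroup $B\subset A$. They therefore determine the dual graph, the thicknesses and the genera of the components for every abelian cover of the line, of genus at least two, branched at three points.
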